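\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\code}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{Stabiliser codes over fields of any order\\ and their parameters up to length $2q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ball, Moreno and Simoens described stabiliser codes over fields of even order geometrically, and deduced that no $\code{7,1,4}_4$ or $\code{8,0,5}_4$ stabiliser code exists. We extend their description to all finite fields and prove that, up to length $2q$, only parameters of this shape can fail. For every prime power $q$ and all $0\le k\le n\le 2q$ there is an $\code{n,k,\lfloor (n-k)/2\rfloor+1}_q$ stabiliser code, which is optimal, except possibly for $\code{2q-1,1,q}_q$ and $\code{2q,0,q+1}_q$ with $q$ even. For every $q$ we also construct an absolutely maximally entangled stabiliser state on $2q+1$ parties and classify the $\code{4,0,3}_q$ codes. For even $q$, we rule out $\code{q^2+2,q^2-6,5}_q$ codes and obtain MDS codes of every length $n\le q^2$ with distance asymptotic to $n/3$.
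\end{abstract}

\section{Introduction}

Stabiliser codes can be studied through self-orthogonal additive codes \cite{CRSS,KKKS}, and for qubits they can be studied through sets of lines in a projective space \cite{GGMG}. Ball, Moreno and Simoens \cite{BMS} carried the second point of view over to $q=2^h$, with symplectic polar spaces in place of lines. Aided by a computer, they reproved the uniqueness of the $\code{4,0,3}_4$ code and showed that $\code{7,1,4}_4$ and $\code{8,0,5}_4$ stabiliser codes do not exist, although the quantum Singleton bound allows them. They asked for a version of their geometry in odd characteristic.

We give such a version for every prime power $q$, and then take up the same existence problem for every $q$. Our main result is that, for all integers $0\le k\le n\le 2q$, the largest minimum distance of an $\code{n,k}_q$ stabiliser code is
\[\lfloor (n-k)/2\rfloor+1,\]
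unless $q$ is even and $(n,k)$ is $(2q-1,1)$ or $(2q,0)$. For $q=4$ these are exactly the two cases excluded in \cite{BMS}. Thus all optimal parameters up to length $2q$ are determined when $q$ is odd or $q\le4$. For even $q\ge8$ we do not decide the two exceptional cases. We also construct a $\code{2q+1,0,q+1}_q$ code for every $q$. Hence absolutely maximally entangled (AME) stabiliser states of local dimension $q$ exist on any number $n\le 2q+1$ of parties, except possibly $n=2q$ with $q$ even.

Three shorter results accompany this. We classify the $\code{4,0,3}_q$ codes for all $q$. For even $q$, we prove that a stabiliser MDS code with $d\ge5$ has length at most $q^2+d-4$, which settles the quantum MDS conjecture for $d=5$ over these fields. Finally, in characteristic $p$ we obtain MDS codes of every length $n\le q^2$ with distance close to $n/(p+1)$.

The closest earlier work is as follows. The geometry over prime fields is developed by Ball, G\"unay, Simoens and Vilar \cite{BGSV}, and McGuire \cite[Section~6]{McGuire} describes additive stabiliser codes by one alternating form per coordinate. Our geometric theorem is an elementary extension of these descriptions, and the substance of the paper lies in its applications. MDS codes of all lengths $n\le q$ were constructed in \cite{GBR}, and small fields were explored by computer in \cite{GR}. For odd $q$, Hontarenko and \.Zyczkowski \cite{HZ} constructed AME states for all $n\le 2q$, which yield the MDS codes with $n+k\le 2q$. They point out that their construction fails in characteristic two. We go beyond it in three ways: we cover even $q$, the MDS codes with $n\le 2q<n+k$, and length $2q+1$.

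Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:geometry} contains the geometric description. Section~\ref{sec:orders} shows how quaternion algebras supply the required symplectic spaces. The results on codes are proved in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q=p^h$ with $p$ prime. We write $\tr:\FF_q\to\FF_p$ and $\Tr:\FF_{q^2}\to\FF_q$ for the trace maps. A \emph{symplectic form} is a nondegenerate alternating bilinear form. Spaces of equal dimension over the same field, each with a symplectic form, are isometric. All dimensions are vector space dimensions.

\subsection{Stabiliser codes as additive codes}

Equip the $\FF_p$-space $\FF_q^2$ with the symplectic form $\langle(a,b),(a',b')\rangle=\tr(ab'-a'b)$, and $(\FF_q^2)^n$ with the sum of $n$ copies of it. The \emph{weight} of a vector in $(\FF_q^2)^n$ is the number of its $n$ coordinates that are nonzero. By \cite[Theorem~13]{KKKS}, we may work with the following definition.

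\begin{definition}
An $\code{n,k,d}_q$ \emph{(stabiliser) code} is an $\FF_p$-subspace $C\subseteq(\FF_q^2)^n$ with $C\subseteq C^\perp$ and $|C|=q^{n-k}$, where $d$ is the least weight in $C^\perp\setminus C$ if $k>0$, and in $C\setminus\{0\}$ if $k=0$. It is \emph{pure} if every nonzero vector of $C^\perp$ has weight at least $d$. Two codes are \emph{equivalent} if they differ by a permutation of the coordinates and an $\FF_p$-linear isometry of each coordinate.
\end{definition}

This is local Clifford equivalence, as used in \cite{BGSV,BMS}.

\subsection{MDS codes}

Every $\code{n,k,d}_q$ code satisfies the quantum Singleton bound $k\le n-2d+2$. Codes attaining it are called \emph{MDS} and are pure \cite[Theorem~2]{Rains}. An $\code{n,0,\lfloor n/2\rfloor+1}_q$ code is the same thing as an AME stabiliser state.

As with Reed--Solomon codes, self-orthogonality will come from Lagrange interpolation. If $S$ is a finite nonempty subset of a field and $P_S=\prod_{s\in S}(t-s)$, then every polynomial $F$ of degree less than $|S|$ satisfies
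\begin{equation}\label{eq:lagrange}
\sum_{s\in S}\frac{F(s)}{P_S'(s)}=\text{the coefficient of }t^{|S|-1}\text{ in }F.
\end{equation}

\section{The geometry of stabiliser codes over finite fields}\label{sec:geometry}

\subsection{Stabiliser codes as quantum sets of symplectic spaces}

Let $W=\FF_p^r$. A \emph{symplectic space of rank $h$} in $\PG(r-1,p)$ is a $2h$-dimensional subspace $\pi$ of $W$ together with a symplectic form $\omega$ on $\pi$. The \emph{pole} in $\pi$ of a linear form $u\in W^*$ is the unique $u_\pi\in\pi$ with $u(x)=\omega(u_\pi,x)$ for all $x\in\pi$.

\begin{definition}
A \emph{quantum set} is a multiset of symplectic spaces $(\pi_1,\omega_1),\dots,(\pi_n,\omega_n)$ of rank $h$ that span $W$, such that for every subspace $\Sigma=\ker u\cap\ker v$ of codimension two,
\begin{equation}\label{eq:quantum}
\sum_{i=1}^n\omega_i(u_{\pi_i},v_{\pi_i})=0.
\end{equation}
Two quantum sets are \emph{equivalent} if a linear bijection maps the members of one isometrically onto those of the other.
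\end{definition}

Condition \eqref{eq:quantum} depends only on $\Sigma$. Its $i$-th term is nonzero precisely when the polar of $\Sigma\cap\pi_i$ in $\pi_i$ is a hyperbolic line. For $p=2$ the condition says that this happens an even number of times, which is the parity condition used in \cite[Section~5]{BMS}.

A \emph{dependency} is a tuple $(x_1,\dots,x_n)$ with $x_i\in\pi_i$ and $\sum x_i=0$. Its weight is the number of nonzero $x_i$. By \eqref{eq:quantum}, the poles of any $u\in W^*$ form a dependency, which we call \emph{polar}. The \emph{minimum distance} of a quantum set is the least weight of a nonpolar dependency or, if all dependencies are polar, of a nonzero one.

\begin{theorem}\label{thm:geometry}
For every prime power $q=p^h$, there is a bijection between the equivalence classes of:
\begin{enumerate}[(i)]
\item $\code{n,k,d}_q$ codes $C$ for which $C^\perp$ has no vector of weight one.
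\item Quantum sets of $n$ symplectic spaces of rank $h$ in $\PG(h(n-k)-1,p)$ with minimum distance $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $C$, let $W=C^*$. For $x\in\FF_q^2$, let $\iota_i(x)\in W$ be the linear form $c\mapsto\langle c_i,x\rangle$. The map $(x_1,\dots,x_n)\mapsto\sum\iota_i(x_i)$ is onto $W$ and has kernel $C^\perp$. So each $\iota_i$ is injective and the images $\pi_i$ span $W$. Give $\pi_i$ the form that makes $\iota_i$ an isometry. The pole of $c\in C=W^*$ in $\pi_i$ is then $\iota_i(c_i)$, so \eqref{eq:quantum} says that $C\subseteq C^\perp$. Dependencies correspond to vectors of $C^\perp$ of the same weight, and the polar ones to vectors of $C$. Hence the minimum distances agree. Equivalent codes give equivalent quantum sets.

Given a quantum set, number its members and choose isometries $\iota_i:\FF_q^2\to\pi_i$. The map $u\mapsto(\iota_i^{-1}(u_{\pi_i}))_{i=1}^n$ is injective on $W^*$ because the $\pi_i$ span $W$. Its image $C$ is self-orthogonal by \eqref{eq:quantum}. Other choices, or an equivalent quantum set, give an equivalent code. Finally, $\langle\iota_i^{-1}(u_{\pi_i}),x\rangle=u(\iota_i(x))$. Thus, on identifying $C^*$ with $W$, the maps $\iota_i$ are those of the first paragraph. So $C^\perp$ has no vector of weight one, and the two constructions are mutually inverse.
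\end{proof}

For $p=2$ a symplectic form is determined by its polarity, and we recover the correspondence of \cite[Section~4.4]{BMS}. For odd $p$ the polarities are not enough.

\begin{example}
Take six copies of $\FF_3^2$. Give all six the form $\det$, or give three of them $\det$ and three $-\det$. Both choices are quantum sets with the same polar spaces. They are inequivalent, since a linear bijection rescales all six forms by the same factor.
\end{example}

\subsection{Constructing quantum sets}

In constructions it is easier to specify the space $V=W^*$ and the maps that send a linear form to its poles.

\begin{lemma}\label{lem:criterion}
Let $0\le k<n$ be integers with $n-k$ even or $k=0$. Let $V$ be an $\FF_p$-space of size $q^{n-k}$. For $1\le i\le n$, let $\rho_i$ be a linear map from $V$ to an $\FF_p$-space of size $q^2$ with a symplectic form $\omega_i$. Suppose that:
\begin{enumerate}[(i)]
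\item $\sum_i\omega_i(\rho_if,\rho_ig)=0$ for all $f,g\in V$.
\item For every nonzero $f\in V$, fewer than $(n-k)/2$ of the $\rho_if$ are zero.
\end{enumerate}
Then there is a pure $\code{n,k,\lfloor(n-k)/2\rfloor+1}_q$ code. If $n-k$ is even and at least $4$, then $\ker\rho_n$ and $\rho_1,\dots,\rho_{n-1}$ satisfy the same hypotheses for $(n-1,k+1)$.
\end{lemma}
\begin{proof}
Identify each target isometrically with $\FF_q^2$. By (i) and (ii), the image $C$ of $(\rho_1,\dots,\rho_n)$ is self-orthogonal of size $q^{n-k}$. If $k=0$, the nonzero vectors of $C=C^\perp$ have weight greater than $n/2$. If $n-k=2\kappa$, the projection of $C$ to any $\kappa$ coordinates is injective, hence bijective, so no nonzero vector of $C^\perp$ has weight at most $\kappa$. In both cases the Singleton bound gives the exact distance. In the second case $\rho_n$ is onto, so $|\ker\rho_n|=q^{n-k-2}$, and the last statement follows.
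\end{proof}

Composing a symplectic form over $\FF_q$ with $\tr$ gives one over $\FF_p$. So we may also apply the lemma with $\FF_q$-valued forms on two-dimensional $\FF_q$-spaces.

\section{Quantum sets from quaternion orders}\label{sec:orders}

\subsection{Two symplectic spaces for each field element}

By a \emph{quaternion order} we mean an $\FF_q[t]$-algebra $\OO$, free of rank four, with an $\FF_q[t]$-linear anti-automorphism $f\mapsto\bar f$ such that
\[T(f):=f+\bar f\qquad\text{and}\qquad N(f):=\bar ff\]
lie in $\FF_q[t]$. See \cite{Voight} for background. We say that $\OO$ is \emph{split} at $s\in\FF_q$ if $\OO/(t-s)\OO$ is isomorphic to the matrix algebra $M_2(\FF_q)$, and we then write $f(s)$ for the image of $f$. Comparing $f^2-T(f)f+N(f)=0$ with the Cayley--Hamilton theorem shows that $T(f)(s)$ and $N(f)(s)$ are the trace and determinant of $f(s)$. (If $f(s)$ is scalar, this is immediate.) Hence $\bar f(s)$ is the adjugate of $f(s)$.

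\begin{definition}
An element $\delta\in\OO$ with $T(\delta)=0$ is \emph{admissible} at $s$ if $\OO$ is split at $s$ and the matrix $\delta(s)$ is invertible and not scalar.
\end{definition}

\begin{lemma}\label{lem:split}
Let $\delta$ be admissible at $s$. There are $\FF_q$-linear maps $\rho_{s,1},\rho_{s,2}:\OO\to\FF_q^2$ and constants $c_1,c_2\in\FF_q^*$ such that, for all $f,g\in\OO$:
\begin{enumerate}[(i)]
\item $T(\delta\bar fg)(s)=c_1\det(\rho_{s,1}f,\rho_{s,1}g)+c_2\det(\rho_{s,2}f,\rho_{s,2}g)$.
\item If $j$ of the two vectors $\rho_{s,1}f,\rho_{s,2}f$ are zero, then $(t-s)^j$ divides $N(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $E=\delta(s)$. Then $E^2=\Delta I$ with $\Delta\ne0$. As $E$ is not scalar, there is a basis of the form $u_1$, $u_2=Eu_1$. For every matrix $M$,
\begin{align*}
\trace(ME)\det(u_1,u_2)&=\det(MEu_1,u_2)+\det(u_1,MEu_2)\\
&=\Delta\det(u_1,Mu_1)-\det(u_2,Mu_2).
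\end{align*}
Define $\rho_{s,i}f=f(s)u_i$ and take $M=\bar f(s)g(s)$. Since $\bar f(s)$ is the adjugate of $f(s)$, we have $\det(u_i,Mu_i)=\det(f(s)u_i,g(s)u_i)$. This proves (i).

If one of the vectors $f(s)u_i$ is zero, then $N(f)(s)=\det f(s)=0$. If both are, then $f\in(t-s)\OO$, so $(t-s)^2$ divides $N(f)$.
\end{proof}

\begin{remark}\label{rem:nucleus}
The subspaces $\{X\mid Xu=0\}$, for $u\neq 0$, form a regulus on the quadric $\det X=0$ in $\PG(3,q)$, and the corresponding forms $\det(Xu,Yu)$ are the points of a conic. Lemma~\ref{lem:split} places the form given by $\delta$ on a secant of this conic. For even $q$, a nonzero scalar $\delta(s)$ gives the nucleus, which lies on no secant.
\end{remark}

\subsection{The skew polynomial order}

Let $\A$ be the ring of polynomials $f=\sum f_ix^i$ over $\FF_{q^2}$, multiplied according to $x\alpha=\alpha^qx$, and put $t=x^2$. Every element is uniquely of the form $u+vx$ with $u,v\in\FF_{q^2}[t]$. Let $\tilde u$ be obtained from $u$ by raising its coefficients to the power $q$. Setting $\overline{u+vx}=\tilde u-vx$ makes $\A$ a quaternion order, with
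\begin{equation}\label{eq:norm}
T(u+vx)=u+\tilde u,\qquad N(u+vx)=u\tilde u-tv\tilde v.
\end{equation}
This ring underlies the linearised Reed--Solomon codes over $\FF_{q^2}$ \cite{MP}. Counting the roots of the norm in \eqref{eq:norm} is also how the distance is bounded in \cite{HZ}. Our additional freedom is the choice of $\delta$.

\begin{lemma}\label{lem:A}
\begin{enumerate}[(i)]
\item $\A$ is split at every $s\in\FF_q^*$.
\item If $f\ne0$, then $N(f)\neq0$, $\deg_tN(f)=\deg_xf$ and $N(f)(0)=f_0^{q+1}$.
\item Let $T(\delta)=0$, $\deg_x\delta\le 2j$ and $\deg_xf,\deg_xg\le e$. Then $T(\delta\bar fg)$ has degree at most $e+j$ in $t$. Its constant term is $\Tr(\delta_0f_0^qg_0)$ and its coefficient of $t^{e+j}$ is $\Tr(\delta_{2j}f_e^qg_e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $\gamma$ with $\gamma^{q+1}=s$, and let $\alpha+\beta x$ act on $\FF_{q^2}$ by $z\mapsto\alpha z+\beta\gamma z^q$. This is an injective homomorphism from $\A/(t-s)\A$ to $\mathrm{End}_{\FF_q}(\FF_{q^2})$, and both algebras have dimension four.

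(ii) Degrees add in $\A$, so $\deg_x\bar ff=2\deg_xf$. The value at $0$ follows from \eqref{eq:norm}.

(iii) The degree bound and the constant term follow from \eqref{eq:norm}. The coefficient of $x^{2e}$ in $\bar fg$ is $f_e^qg_e$ if $e$ is even, and $-f_eg_e^q$ if $e$ is odd. Since $\delta_{2j}^q=-\delta_{2j}$, both give the stated trace.
\end{proof}

Note that $(\alpha,\beta)\mapsto\Tr(\theta\alpha^q\beta)$ is a symplectic form on $\FF_{q^2}$ over $\FF_q$ whenever $\theta^q=-\theta\ne0$.

\subsection{An order for odd lengths}

To reach length $2q+1$ we need an order that is split at all of $\FF_q$. Choose $\varepsilon\in\FF_q$ and $a,b,c\in\FF_q[t]$ as follows.
\begin{itemize}
\item For $q$ even, let $t^2+t+\nu$ be irreducible over $\FF_q$. Put
\[\varepsilon=1,\quad a=\nu t,\quad b=t,\quad c=t+\nu.\]
\item For $q$ odd, let $\nu$ be a nonsquare. As the norm from $\FF_{q^2}$ is onto $\FF_q$, there are $\alpha,\beta\in\FF_q$ with $\nu\alpha^2-\beta^2=1$. Put
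\[\varepsilon=0,\quad a=t+\alpha,\quad b=2\beta,\quad c=-\nu(t-\alpha).\]
\end{itemize}
The polynomial $D=b^2-c(\varepsilon^2+4a)$ equals $t^2+t+\nu$ or $4(\nu t^2-1)$, so it has no root in $\FF_q$. Let $a_1,b_1,c_1$ be the coefficients of $t$ in $a,b,c$. In both cases,
\begin{equation}\label{eq:aniso}
a_1\xi^2+b_1\xi\eta+c_1\eta^2\ne0\qquad\text{for all }(\xi,\eta)\in\FF_q^2\setminus\{(0,0)\}.
\end{equation}

Embed $\FF_q[t]$ in the polynomial ring $\FF_q[z]$ by requiring $a=z^2-\varepsilon z$, and define
\[X=\begin{pmatrix}z&b\\0&\varepsilon-z\end{pmatrix},\qquad Y=\begin{pmatrix}0&c\\1&0\end{pmatrix},\qquad\delta=XY-YX.\]
Multiplying out gives
\begin{gather}
X^2=\varepsilon X+a,\qquad Y^2=c,\qquad XY+YX=\varepsilon Y+b,\qquad\delta^2=D,\label{eq:relations}\\
\trace(\delta)=\trace(\delta X)=\trace(\delta Y)=0,\qquad\trace(\delta XY)=D.\label{eq:traces}
\end{gather}
By \eqref{eq:relations}, the $\FF_q[t]$-span $\B$ of $1,X,Y,XY$ is a ring.

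\begin{lemma}\label{lem:B}
With the adjugate as anti-automorphism, $\B$ is a quaternion order, and $\delta$ is admissible at every $s\in\FF_q$.
\end{lemma}
\begin{proof}
Consider any homomorphism from $\FF_q[z]$ to a field $K$ under which $D$ does not vanish. We claim that the images of $1,X,Y,XY$ are linearly independent over $K$. By \eqref{eq:traces}, a linear relation cannot involve $XY$. A nontrivial relation between $1,X,Y$ would make $X$ and $Y$ commute, contradicting $\delta^2=D$.

Taking $K=\FF_q(z)$ shows that $\B$ is free of rank four, and that its scalar matrices lie in $\FF_q[t]$. The adjugates of $X,Y,XY$ are $\varepsilon-X$, $-Y$ and $b-XY$. So $\B$ is closed under taking adjugates and is a quaternion order.

Given $s\in\FF_q$, take $K=\FF_{q^2}$ and send $z$ to a root of $z^2-\varepsilon z-a(s)$, so that $t$ is sent to $s$. By the claim, $\B/(t-s)\B$ becomes $M_2(\FF_{q^2})$ after extending scalars. It is therefore central simple, and isomorphic to $M_2(\FF_q)$ by Wedderburn's theorems. The matrix $\delta(s)$ is invertible since $D(s)\ne0$. For odd $q$ it is not scalar because its trace is zero. For even $q$ it is not scalar because $\delta=Y+b$.
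\end{proof}

Give $t^i$, $t^iX$, $t^iY$ and $t^iXY$ the degrees $2i$, $2i+1$, $2i+1$ and $2i+2$. Let $V_e$ be the $\FF_q$-span of those of degree at most $e$, so that $\dim V_e=2e+1$. Each $V_e$ is closed under $f\mapsto\bar f$, and $V_eV_{e'}\subseteq V_{e+e'}$ by \eqref{eq:relations}. Write $\Omega(f,g)\in\FF_q[t]$ for the coefficient of $XY$ in $\bar fg$. By \eqref{eq:traces},
\begin{equation}\label{eq:omega}
T(\delta\bar fg)=D\cdot\Omega(f,g).
\end{equation}

\begin{lemma}\label{lem:leading}
Let $e\ge1$. There is an $\FF_q$-linear map $\rho_\infty:V_e\to\FF_q^2$ with kernel $V_{e-1}$, and a constant $\mu\ne0$, such that:
\begin{enumerate}[(i)]
\item If $f\in V_e\setminus V_{e-1}$, then $N(f)$ has degree exactly $e$ in $t$.
\item If $f,g\in V_e$, then $\Omega(f,g)$ has degree at most $e-1$ in $t$, and its coefficient of $t^{e-1}$ is $\mu\det(\rho_\infty f,\rho_\infty g)$.
\end{enumerate}
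\end{lemma}
\begin{proof}
We have $X^2\equiv a_1t$ modulo $V_1$, and $a_1\ne0$. So every $f\in V_e$ is congruent modulo $V_{e-1}$ to $X^{e-1}(\xi X+\eta Y)$ for a unique pair $(\xi,\eta)=:\rho_\infty f$. Let $\rho_\infty g=(\xi',\eta')$ and $\mu=-(-a_1)^{e-1}$. Using $\bar XX=-a$ and \eqref{eq:relations}, we find that modulo $V_{2e-1}$,
\begin{align*}
\bar fg&\equiv\mu t^{e-1}(\xi X+\eta Y)(\xi'X+\eta'Y)\\
&\equiv\mu(a_1\xi\xi'+b_1\eta\xi'+c_1\eta\eta')\,t^e+\mu(\xi\eta'-\eta\xi')\,t^{e-1}XY.
\end{align*}
This proves (ii). Taking $g=f$ and using \eqref{eq:aniso} proves (i).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{MDS codes of length at most $2q$}

\begin{theorem}\label{thm:mds}
Let $q$ be a prime power, and let $n\le 2q$ and $d$ be positive integers with $k=n-2d+2\ge0$. There is an $\code{n,k,d}_q$ code, except possibly when $q$ is even and $(n,k,d)$ is $(2q-1,1,q)$ or $(2q,0,q+1)$.
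\end{theorem}
\begin{proof}
For $d=1$ take $C=\{0\}$. For $d\ge2$ we verify the hypotheses of Lemma~\ref{lem:criterion}. By the last statement of that lemma, we may assume that $n$ is even. Let
\[V=\{f\in\A\mid\deg_xf\le d-2\},\]
which has size $q^{n-k}$. Choose $S\subseteq\FF_q^*$ of size $m=\min(n/2,q-1)$, and put $j=m+2-d\geq 0$. We first find an element $\delta\in\A$ of degree at most $2j$ that is admissible at every $s\in S$, with
\[\delta_0=\delta_{2j}=0\ \text{ if }n\le2q-2,\qquad\delta_0\delta_{2j}\ne0\ \text{ if }n=2q.\]
Observe that $u+vx$ is not scalar at $s$ if $v(s)\ne0$.

If $n\le2q-2$, then $j\ge1$ and we take $\delta=x$, which has norm $-t$. If $n=2q$, then $j=q+1-d$. Fix $\theta\in\FF_{q^2}^*$ with $\theta^q=-\theta$, so that $\theta^2\in\FF_q^*$. There are three cases.
\begin{itemize}
\item $j=0$. By assumption $q$ is odd. Take $\delta=\theta$, which is not in $\FF_q$.
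\item $j=1$ or $j\ge3$. Let $t^2+bt+1$ be the minimal polynomial over $\FF_q$ of an element of order $q+1$. It is irreducible, so $b\ne2$. Choose $\lambda\neq0$ with $\lambda^{q+1}=(b-2)\theta^2$, and $G\in\FF_q[t]$ of degree $j-1$ without roots in $\FF_q$. Take
\[\delta=G\cdot\bigl(\theta(t+1)+\lambda x\bigr),\qquad N(\delta)=-\theta^2G^2(t^2+bt+1).\]
\item $j=2$. Now $q\ge3$, so there are more than $q-1$ monic irreducible quadratics over $\FF_q$. Two of them share their constant term, say $G=(t-\zeta)(t-\zeta^q)$ and $G+ct$ with $c\ne0$. Choose $\lambda$ with $\lambda^{q+1}=c\theta^2$ and take
\[\delta=\theta G+\lambda(t-\zeta)x,\qquad N(\delta)=-\theta^2G\cdot(G+ct).\]
\end{itemize}
In each case $T(\delta)=0$ and $N(\delta)$ has no root in $\FF_q$, and $\delta$ has the required properties.

Take the $2m$ maps $\rho_{s,1},\rho_{s,2}$ of Lemma~\ref{lem:split}, for $s\in S$. If $n=2q$, add the maps $\rho_0f=f_0$ and $\rho_\infty f=f_{d-2}$. This gives $n$ maps on $V$.

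For $f,g\in V$, the polynomial $F=T(\delta\bar fg)$ has degree at most $m$ by Lemma~\ref{lem:A}(iii). Apply \eqref{eq:lagrange} to $F$ and the set $S\cup\{0\}$. By Lemma~\ref{lem:split}(i), the term of $s\in S$ is a sum of two symplectic forms, one evaluated on $\rho_{s,1}$ and one on $\rho_{s,2}$. By Lemma~\ref{lem:A}(iii), the term of $0$ and the right-hand side vanish if $n\le2q-2$, and are symplectic forms evaluated on $\rho_0$ and $\rho_\infty$ if $n=2q$. This is hypothesis (i).

Let $f\in V$ be nonzero. By Lemmas~\ref{lem:split}(ii) and~\ref{lem:A}(ii), the number of maps other than $\rho_\infty$ that vanish on $f$ is at most $\deg_tN(f)=\deg_xf$. Moreover, $\rho_\infty f=0$ forces $\deg_xf\le d-3$. So at most $d-2$ of the maps vanish on $f$, which is hypothesis (ii).
\end{proof}

For $q$ even and $j=0$, the element $\delta$ would have to lie in $\FF_q$. The two exceptions in Theorem~\ref{thm:mds} thus come from the nucleus in Remark~\ref{rem:nucleus}.

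\subsection{There is a $\code{2q+1,0,q+1}_q$ code}

\begin{theorem}\label{thm:odd}
For every prime power $q$ and every integer $1\le e\le q$, there is a $\code{2e+1,0,e+1}_q$ code.
\end{theorem}
\begin{proof}
Let $V=V_e\subseteq\B$, which has size $q^{2e+1}$, and choose $S\subseteq\FF_q$ of size $e$. Lemmas~\ref{lem:split} and~\ref{lem:B} give $2e$ maps $\rho_{s,1},\rho_{s,2}$, for $s\in S$. Add the map $\rho_\infty$ of Lemma~\ref{lem:leading}. By \eqref{eq:lagrange}, \eqref{eq:omega} and Lemma~\ref{lem:leading}(ii),
\[\sum_{s\in S}\frac{T(\delta\bar fg)(s)}{D(s)P_S'(s)}-\mu\det(\rho_\infty f,\rho_\infty g)=0\qquad\text{for all }f,g\in V.\]
In view of Lemma~\ref{lem:split}(i), this is hypothesis (i) of Lemma~\ref{lem:criterion}.

Let $f\in V$ be nonzero, and let $e'$ be minimal with $f\in V_{e'}$. Then $N(f)$ is a nonzero polynomial of degree $e'$. This is clear if $e'=0$, and is Lemma~\ref{lem:leading}(i) otherwise. So at most $e'$ of the vectors $\rho_{s,i}f$ are zero, while $\rho_\infty f=0$ only if $e'<e$. Hence at most $e$ of the $2e+1$ maps vanish on $f$, which is hypothesis (ii).
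\end{proof}

Together, the two theorems give the main result.

\begin{corollary}\label{cor:main}
Let $q$ be a prime power and let $0\le k\le n\le2q$ be integers, $n\ge2$. The largest minimum distance of an $\code{n,k}_q$ code is $\lfloor(n-k)/2\rfloor+1$, unless $q$ is even and $(n,k)$ is $(2q-1,1)$ or $(2q,0)$. In those two cases it is at most one less, and it is exactly one less if $q\in\{2,4\}$.
\end{corollary}
\begin{proof}
The upper bound is the Singleton bound. It is attained by Theorem~\ref{thm:mds} if $n-k$ is even, and by Theorem~\ref{thm:odd} if $n$ is odd and $k=0$. If $n-k$ is odd and $k\ge1$, Theorem~\ref{thm:mds} gives a pure $\code{n,k+1,(n-k+1)/2}_q$ code $C$. Any self-orthogonal $C'\supseteq C$ of size $q^{n-k}$ has $C'^\perp\subseteq C^\perp$, so its distance is at least that of $C$.

In the exceptional cases, enlarge a $\code{2q-1,3,q-1}_q$ or a $\code{2q,2,q}_q$ code in the same way. There are no $\code{3,1,2}_2$ or $\code{4,0,3}_2$ codes \cite{CRSS}, and no $\code{7,1,4}_4$ or $\code{8,0,5}_4$ codes \cite[Section~5.2]{BMS}.
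\end{proof}

For instance, we obtain AME states on $17$ parties of dimension $8$, on $19$ parties of dimension $9$, and on $30$ and $33$ parties of dimension $16$.

\subsection{The $\code{4,0,3}_q$ codes}

The next result extends the uniqueness of the $\code{4,0,3}_4$ code \cite[Section~5.1]{BMS}. We use a consequence of the classification of pairs of alternating forms \cite{Scharlau}, valid over any field. If $\omega$ is a symplectic form and $L$ is a linear map with $\omega(x,Lx)=0$ for all $x$, then $L=\mathrm{diag}(M,M^T)$ in some symplectic basis.

\begin{theorem}
Consider the similarity classes of $h\times h$ matrices $M$ over $\FF_p$ with $M$ and $M-I$ invertible. The equivalence classes of $\code{4,0,3}_q$ codes correspond to their orbits under $M\mapsto M^{-1}$ and $M\mapsto M(M-I)^{-1}$. In particular, there is exactly one such code up to equivalence if and only if $q\in\{3,4,5,8\}$.
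\end{theorem}
\begin{proof}
The code projects bijectively onto any two coordinates. So each coordinate can be identified linearly with $U=\FF_p^{2h}$ in such a way that
\[C=\{(x,\ y,\ x+y,\ x+Lx')\mid x,y\in U,\ x'=y\},\]
with $L$ and $L-I$ invertible. These identifications are unique up to one common automorphism of $U$. Let $\omega_1,\dots,\omega_4$ be the resulting forms on $U$. Self-orthogonality says that $\omega_3(x,y)=-\omega_4(x,Ly)$ and
\[\omega_1=-\omega_3-\omega_4,\qquad\omega_2(x,y)=-\omega_3(x,y)-\omega_4(Lx,Ly).\]
Thus $\omega_4(x,Lx)=0$ for all $x$. Conversely, this condition makes $L$ self-adjoint, and the three formulas then define symplectic forms, namely $\omega_4(x,L'y)$ for $L'=-L$, $L-I$ and $L-L^2$.

So, with the order of the coordinates fixed, codes correspond to isomorphism classes of such pairs $(\omega_4,L)$. By the quoted result, these correspond to similarity classes of $M$, since $L$ is similar to $\mathrm{diag}(M,M)$. Swapping coordinates $1,2$ or $3,4$ replaces $L$ by $L^{-1}$, and swapping $2,3$ replaces it by $L(L-I)^{-1}$. This proves the first statement.

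For $q=2$ there is no suitable $M$. For an odd prime $q$, the orbit $\{2,\tfrac12,-1\}$ exhausts $\FF_q\setminus\{0,1\}$ exactly when $q\in\{3,5\}$. For $q=4$ there is one class. For $q=8$ there are two, with irreducible characteristic polynomials, and they are mutually inverse. For all other $q$, both reducible and irreducible characteristic polynomials occur. They lie in different orbits, because the two maps preserve invariant subspaces.
\end{proof}

\subsection{A $\code{q^2+2,q^2-6,5}_q$ code does not exist for even $q$}

An MDS code with $d\ge3$ has $n\le q^2+d-2$ \cite{HG,KKKS}. For $d=5$ the quantum MDS conjecture predicts $n\le q^2+1$; see \cite{BGL} for its status among additive codes. We prove this for even $q$ by adjoining a nucleus, in the spirit of Casse's treatment of arcs in $\PG(3,q)$ \cite{Casse}.

We need a theorem of Thas \cite{Thas}. Suppose that $2^m+1$ subspaces of dimension $m$ in $\FF_2^{3m}$ have the property that any three span the space. Then each lies in a unique subspace of dimension $2m$ that meets the others trivially, and these \emph{tangent spaces} all contain a common subspace of dimension $m$.

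\begin{theorem}
If $q$ is even and $d\ge5$, every $\code{n,n-2d+2,d}_q$ code has $n\le q^2+d-4$.
\end{theorem}
\begin{proof}
Suppose not, and put $m=2h$. The code is pure, so any $d-1$ members of its quantum set are independent and span the whole space. Projecting from $d-5$ members leaves at least $q^2+2$ subspaces $\pi_i$ of dimension $m$ in $W=\FF_2^{4m}$, any four of which span $W$. Keep exactly $q^2+2$ of them.

Apply Thas's theorem in each $W/\pi_i$. There is a unique subspace $\tau_{ij}=\tau_{ji}$ of dimension $3m$ that contains $\pi_i+\pi_j$ and meets the other members trivially. There is also a subspace $\nu_i$ of dimension $2m$ contained in every $\tau_{ij}$. For distinct $i,j,l$ we have $\tau_{ij}+\tau_{il}\supseteq\tau_{ij}+\pi_l=W$, so $\tau_{ij}\cap\tau_{il}=\nu_i$.

Let $\pi=\nu_1\cap\nu_2$. Its dimension is at least $m$, since $\nu_1,\nu_2\subseteq\tau_{12}$. For $i\ge3$ it lies in $\tau_{1i}\cap\tau_{2i}=\nu_i$, so it lies in every $\tau_{ij}$. Suppose that $x_i+x_j+x_l\in\pi$, with summands from three distinct members. Then $x_l\in\tau_{ij}\cap\pi_l=\{0\}$, and likewise $x_i=x_j=0$. Adjoining $\pi$ therefore gives $q^2+3$ subspaces of dimension $m$, any four of which span $W$.

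Fix $x=x_1+x_2$ with nonzero $x_1\in\pi_1$ and $x_2\in\pi_2$. Let $\pi_i,\pi_j$ be two of the other $q^2+1$ subspaces. The images of all subspaces but $\pi_i,\pi_j$ partition the nonzero vectors of $W/(\pi_i+\pi_j)$. So $x\in\pi_i+\pi_j+\pi_l$ for exactly one further index $l$, and $l\notin\{1,2\}$ by independence. These triples $\{i,j,l\}$ cover every pair from a set of size $q^2+1$ exactly once. Hence $3$ divides $q^2(q^2+1)$, which is false because $q^2\equiv1\pmod 3$.
\end{proof}

For $d=5$ and even $q\ge4$ the bound is attained, see for example \cite[Theorem~1.1(c)]{McGuire}.

\subsection{MDS codes of every length up to $q^2$}

McGuire \cite{McGuire} obtained MDS codes with $d$ about $n/(p+1)$ when $n$ is close to a power of $p$. He used Reed--Solomon codes with the forms
\[\omega_\beta(a,b)=\tr\bigl(\Tr(\beta(ab^p-a^pb))\bigr)\]
on $\FF_{q^2}$, which are symplectic whenever $\beta\in\FF_{q^2}^*$ is not a $(p+1)$-th power \cite[Lemma~3.1]{McGuire}. A character sum shows that his construction works at every length, with a small loss. Let $\ell=3$ if $p=2$, and $\ell=2$ otherwise.

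\begin{theorem}\label{thm:long}
If $n\le q^2$, $d\ge2$ and $(p+1)(d-2)\le n(1-\log_q\ell)-4$, then there is an $\code{n,n-2d+2,d}_q$ code.
\end{theorem}
\begin{proof}
Put $e=n-2-(p+1)(d-2)$, so that $q^e\ge q^2\ell^n\ge n\ell^n$. Choose $S\subseteq\FF_{q^2}$ of size $n$. Let $V$ consist of the polynomials in $\FF_{q^2}[t]$ of degree at most $d-2$, and put $\rho_sf=f(s)$ for $s\in S$. Hypothesis (ii) of Lemma~\ref{lem:criterion} is clear.

For a polynomial $G$ of degree $e$, let $\beta_s=G(s)/P_S'(s)$. If $f,g\in V$, then $G\cdot(fg^p-f^pg)$ has degree at most $n-2$, so \eqref{eq:lagrange} gives $\sum_s\omega_{\beta_s}(f(s),g(s))=0$. As $\ell$ divides $p+1$, it suffices to choose $G$ so that every $\beta_s$ lies in a fixed nontrivial coset of the $\ell$-th powers in $\FF_{q^2}^*$. This asks that $G$ lie in a given coset $\Gamma$ of a subgroup of index $\ell^n$ in $(\FF_{q^2}[t]/P_S)^*$.

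Let $\Lambda(G)=\deg R$ if $G$ is a power of a monic irreducible $R$, and $\Lambda(G)=0$ otherwise. Consider $\sum\Lambda(G)\chi(G)$, taken over the monic $G$ of degree $e$, where $\chi$ is a Dirichlet character modulo $P_S$. It equals $q^{2e}-n$ if $\chi$ is principal. Otherwise its absolute value is at most $(n-1)q^e$, by Weil's theorem \cite[Chapter~4]{Rosen}. By orthogonality of characters,
\[\ell^n\sum_{G\in\Gamma}\Lambda(G)\ge q^{2e}-n-(\ell^n-1)(n-1)q^e>0.\]
So a suitable $G$ exists.
\end{proof}

\section{Conclusion}

Over any finite field, stabiliser codes correspond to quantum sets of symplectic spaces. Quaternion orders provide two members of such a set for each element of $\FF_q$ at which they split. This gives optimal codes for all $n\le2q$, apart from two parameter sets for even $q$, and AME states on $2q+1$ parties.

The following questions remain.
\begin{enumerate}[(i)]
\item Do $\code{2q,0,q+1}_q$ and $\code{2q-1,1,q}_q$ codes exist for even $q\ge8$? The corresponding question for AME states is raised in \cite{HZ}. Remark~\ref{rem:nucleus} explains why our construction misses them, but it is not a proof of nonexistence.
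\item For which $q$ is there a $\code{2q+2,0,q+2}_q$ code? There is none for $q=3$ \cite{HG}, so the length $2q+1$ cannot be raised by one for all $q$.
\item For large even $q$, Theorem~\ref{thm:long} reaches $d\approx n/3$ at all lengths up to $q^2$, and Theorem~\ref{thm:mds} reaches $d\approx n/2$ up to length $2q$. Can $d/n$ exceed $1/3$ by a constant when $n/q$ is unbounded?
\end{enumerate}

\end{document}
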